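\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Microscopic convexity via the determinant]{A Determinant Proof of the
Microscopic Convexity Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The first {\it constant rank theorems} concerned convex solutions of
semilinear elliptic equations. They are due to Caffarelli-Friedman \cite{CF},
Yau (see \cite{SWYY}) and Korevaar-Lewis \cite{KL}. Such a theorem, also known
as a microscopic convexity principle, keeps the Hessian from degenerating along
a continuous family of solutions, which is how Guan-Ma \cite{GM} used it in the
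Christoffel-Minkowski problem. Following the work of Caffarelli-Guan-Ma
\cite{CGM} on symmetric operators, Bian-Guan \cite{BG} treated the general
equation
\begin{equation}\label{eq}
F(\nabla^2u,\nabla u,u,x)=0
\end{equation}
in a domain $\Omega\subset\mathbb R^n$. Their structure condition is the one
in the macroscopic convexity theorem of Alvarez-Lasry-Lions \cite{ALL}.

This paper gives a short proof of the theorem of Bian-Guan. We write
$\mathcal S^n$ for the symmetric $n\times n$ matrices, $F=F(r,p,z,x)$ and
$F^{ab}=\partial F/\partial r_{ab}$. The hypotheses are
\begin{gather}
\big(F^{ab}(\nabla^2u,\nabla u,u,x)\big)>0\quad\text{in }\Omega,\label{ell}\\
(A,z,x)\mapsto F(A^{-1},p,z,x)\ \text{ is locally convex on $\{A>0\}$, for
every $p$.}\label{conv}
\end{gather}

\begin{theorem}[Bian-Guan]\label{main}
Let $F\in C^{2,1}(\mathcal S^n\times\mathbb R^n\times\mathbb R\times\Omega)$,
and let $u\in C^{2,1}(\Omega)$ be convex and solve \eqref{eq}. Under
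\eqref{ell} and \eqref{conv}, the matrix $\nabla^2u(x)$ has the same rank at
all points of $\Omega$.
\end{theorem}

Theorem 1.1 of \cite{BG} has a second assertion, that the null space
$N(x)=\ker\nabla^2u(x)$ is locally spanned by fixed vectors. {\it This
assertion is false under the stated hypotheses.} The need for a stronger
condition was pointed out by Sz\'ekelyhidi-Weinkove \cite[Section 3]{SW1},
building on an example in \cite{KL}. Theorem \ref{null} below contains a
counterexample that meets every hypothesis, together with the corrected
statement.

The known proofs of Theorem \ref{main} single out the small eigenvalues of
$\nabla^2u$. In \cite{BG} the test function is
$\sigma_{l+1}+\sigma_{l+2}/\sigma_{l+1}$, where $l$ is the minimal rank, and the
quotient requires a long analysis near the zeros of its denominator.
Sz\'ekelyhidi-Weinkove shortened the algebra considerably by using the
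combination $\lambda_k+2\lambda_{k-1}+\dots+k\lambda_1$ of the lowest
eigenvalues. This function need not be differentiable, even for smooth data.
In \cite{SW1} it is handled by polynomial approximation and induction on $k$,
and in \cite{SW2} by variation formulas for multiple eigenvalues that hold
almost everywhere. Both papers, which assume $F\in C^2$ and $u\in C^3$, rely on
the weak Harnack inequality, extended to semiconcave functions.
Bryan-Ivaki-Scheuer \cite{BIS} prove viscosity inequalities for
$\lambda_1+\dots+\lambda_k$ and apply the viscosity strong maximum principle
inductively. They work with Codazzi tensors and indicate how Theorem \ref{main}
follows. Ogden-Yuan \cite{OY} give a related argument for Hessian equations.

We use instead the function
\begin{equation}\label{phi}
\phi=\det(\nabla^2u+\epsilon I)^{1/(4n)},\qquad \epsilon>0 .
\end{equation}
It is positive, it is as smooth as $\nabla^2 u$, and its definition does not
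involve the rank. One computation shows that $\sum F^{ab}\phi_{ab}\le C\phi$ in
the classical sense, with $C$ independent of $\epsilon$. At a point of rank $l$
the determinant has order $\epsilon^{n-l}$, and comparison with Hopf's barrier
shows that this order cannot vary from point to point. No eigenvalue is
differentiated and the spectrum is not split into two groups. There is no
induction, Harnack inequality or viscosity theory. The only result quoted from
elliptic theory is the interior regularity of $u$.

Some ingredients come from earlier work. The shift by $\epsilon I$ and the
differential form of \eqref{conv} are in \cite{BG}, and a fractional power is
used to absorb gradient terms in \cite{SW2}. In \cite{BG,SW1,SW2}, condition
\eqref{conv} is tested on a matrix of third derivatives from which some rows
and columns have been deleted. The new step is to damp the rows and columns by
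the weights $\lambda_j/(\lambda_i+\lambda_j)$ instead. With these weights the
concavity of $\log\det$ controls all the errors.

To describe the null space, let $DF$ and $D^2F$ be the differentials of $F$ in
all its variables. At a point $(r,p,z,x)$ with $r\ge0$, define
\begin{equation}\label{Q}
Q(X,s,\zeta)=D^2F[Z,Z]+2\sum_{a,b}F^{ab}(Xr^{-1}X)_{ab},
\qquad Z=(X,0,s,\zeta),
\end{equation}
for $X\in\mathcal S^n$, $s\in\mathbb R$, $\zeta\in\mathbb R^n$. When $r$ is
singular, $X$ is required to vanish on $\ker r$, and $r$ is inverted on its
range.

\begin{theorem}\label{null}
In the setting of Theorem \ref{main}, the following hold.
\begin{enumerate}
\item If $B\subset\Omega$ is an open ball and $x_0\in B$, then $N(x)=N(x_0)$
for all $x\in B\cap(x_0+N(x_0))$.
\item Suppose that, at each point $(\nabla^2u,\nabla u,u,x)$, we have
$Q(X,s,\zeta)>0$ whenever $X\ne0$ vanishes on $N(x)$ and $\zeta\neq0$. Then
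$N(x)$ is independent of $x$.
\item For each $n\ge2$ there are smooth $F$ and $u$ satisfying the hypotheses
of Theorem \ref{main} for which $N$ is not constant on any open set.
\end{enumerate}
\end{theorem}

Part (1) is a classical fact about gradient maps of constant rank (cf.
\cite{HN}). Parts (2) and (3) are small variations on \cite[Section 3]{SW1}.
The condition used there, $Q\ge\eta|X|^2$ for $r>0$ with $\eta=\eta(x)>0$,
implies the one in (2) by continuity.

Section 2 establishes the inequality for $\phi$, and Section 3 deduces Theorem
\ref{main}. Section 4 contains the proof of Theorem \ref{null} and two
extensions of the method.

\section{The determinant as an auxiliary function}

A $C^2$ solution of \eqref{eq} that satisfies \eqref{ell}, with
$F\in C^{2,\alpha}$ and $0<\alpha<1$, is locally $C^{4,\alpha}$
\cite[Lemma 17.16]{GT}. Thus $u\in C^4(\Omega)$. Put
\[
V=\nabla^2u+\epsilon I,\qquad J=(\nabla^2u,\nabla u,u,x),\qquad
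J^\epsilon=(V,\nabla u,u,x),
\]
and let $L=\sum F^{ab}(J^\epsilon)\partial_a\partial_b$. Fix a compact set
$K\subset\Omega$. By \eqref{ell} there are $\epsilon_0,\Lambda>0$ such that
\begin{equation}\label{unif}
\Lambda^{-1}I\le\big(F^{ab}(J^\epsilon)\big)\le\Lambda I
\quad\text{on $K$, for }0<\epsilon\le\epsilon_0 .
\end{equation}
All constants, including those implied by $O(\cdot)$, may depend on $F$, $u$
and $K$. They do not depend on $\epsilon$ or on the point of $K$.

\begin{proposition}\label{key}
There is $C>0$ such that the function \eqref{phi} satisfies $L\phi\le C\phi$ on
$K$ for all $0<\epsilon\le\epsilon_0$.
\end{proposition}

Condition \eqref{conv} enters through the following standard observation
(cf. \cite[Lemma 4.1]{BG}).

\begin{lemma}\label{lem}
If $r>0$, then $Q(X,s,\zeta)\ge0$ for all $X$, $s$, $\zeta$.
\end{lemma}

\begin{proof}
The affine path $A(t)=r^{-1}-t\,r^{-1}Xr^{-1}$ satisfies
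\[
A(t)^{-1}=r+tX+t^2Xr^{-1}X+O(t^3).
\]
Hence $Q(X,s,\zeta)$ is the second derivative at $t=0$ of the convex function
$t\mapsto F(A(t)^{-1},p,z+ts,x+t\zeta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix a point of $K$, and let $M=(F^{ab}(J^\epsilon))$ there. Applying $M^{1/2}$
to an orthonormal eigenbasis of $M^{1/2}VM^{1/2}$ gives a basis
$e_1,\dots,e_n$ with
\[
M=\sum_k e_ke_k^T,\qquad e_i^TVe_j=\lambda_i\delta_{ij},\qquad
V^{-1}=\sum_j\frac{e_je_j^T}{\lambda_j}.
\]
In this proof, subscripts on $u$, $J$ and $\psi:=\log\det V$ denote derivatives
along the constant vectors $e_i$, and $X_{jk}=e_j^TXe_k$. By \eqref{unif}, norms
taken in these components are uniformly equivalent to the Euclidean ones. Set
\[
Y_{ijk}=\frac{u_{ijk}}{\lambda_i+\lambda_j}=Y_{jik},\qquad
|Y|^2=\sum_{i,j,k}Y_{ijk}^2 .
\]
At our point $L\psi=\sum_k\psi_{kk}$, and the formulas for the derivatives of
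$\log\det$ read
\begin{equation}\label{logdet}
\psi_k=2\sum_iY_{iik},\qquad
L\psi=\sum_i\frac{Lu_{ii}}{\lambda_i}
-\sum_{i,j,k}\frac{(\lambda_i+\lambda_j)^2}{\lambda_i\lambda_j}\,Y_{ijk}^2 .
\end{equation}

Fix $i$. We estimate $Lu_{ii}$ up to errors of size $E_i=\lambda_i(1+|Y|)$.
Since $u$ is convex, $\lambda_i\ge\epsilon|e_i|^2\ge\epsilon/\Lambda$.
Therefore
\begin{equation}\label{small}
\epsilon,\qquad u_{ik}=\lambda_i\delta_{ik}-\epsilon\,e_i\cdot e_k,\qquad
u_{iik}=2\lambda_iY_{iik}\qquad\text{are all }O(E_i).
\end{equation}
Differentiating $F(J)=0$ twice along $e_i$ gives
$DF[J_{ii}]+D^2F[J_i,J_i]=0$, where
\[
J_i=(\nabla^2u_i,\nabla u_i,u_i,e_i),\qquad
J_{ii}=(\nabla^2u_{ii},\nabla u_{ii},u_{ii},0).
\]
From now on we evaluate $DF$, $D^2F$ and $Q$ at $J^\epsilon$ rather than $J$.
As $F\in C^{2,1}$, this changes the last identity by $O(\epsilon)$. With
\eqref{small} we get
\begin{equation}\label{twice}
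Lu_{ii}=-D^2F[J_i,J_i]+O(E_i).
\end{equation}

We compare $J_i$ with $Z=(X,0,u_i,e_i)$, where $X\in\mathcal S^n$ is given by
\[
X_{jk}=\theta_j\theta_k\,u_{ijk},\qquad
\theta_j=\frac{\lambda_j}{\lambda_i+\lambda_j}\in(0,1).
\]
Since $1-\theta_j\theta_k=(1-\theta_j)+\theta_j(1-\theta_k)$, we have
\begin{equation}\label{X}
u_{ijk}-X_{jk}=\lambda_i\,(Y_{ijk}+\theta_jY_{ikj}),\qquad
X_{jk}=\theta_k\lambda_jY_{ijk}.
\end{equation}
The first identity and \eqref{small} give $J_i-Z=O(E_i)$. Both $J_i$ and $Z$
are bounded, so $J_i$ may be replaced by $Z$ in \eqref{twice}. Lemma \ref{lem}
with $r=V$, followed by the second identity in \eqref{X}, now yields
\begin{equation}\label{Luii}
Lu_{ii}\le2\sum_{j,k}\frac{X_{jk}^2}{\lambda_j}+CE_i
\le2\sum_{j,k}\lambda_jY_{ijk}^2+C\lambda_i(1+|Y|).
\end{equation}

Inserting \eqref{Luii} in \eqref{logdet}, we obtain
\[
L\psi\le\sum_{i,j,k}\Big(\frac{\lambda_j}{\lambda_i}
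-\frac{\lambda_i}{\lambda_j}-2\Big)Y_{ijk}^2+C(1+|Y|).
\]
The two quotients cancel in the sum, because $Y_{ijk}=Y_{jik}$. Hence
\[
L\psi\le-2|Y|^2+C(1+|Y|)\le C'-|Y|^2 .
\]
Finally $\sum_k\psi_k^2\le4n|Y|^2$ by \eqref{logdet}, so
$\phi=e^{\psi/(4n)}$ satisfies
\[
L\phi=\frac{\phi}{4n}\Big(L\psi+\frac1{4n}\sum_k\psi_k^2\Big)
\le\frac{C'}{4n}\,\phi .\qedhere
\]
\end{proof}

\section{A maximum principle for the rank}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=\overline{B_R(y)}\subset\Omega$ and $l=\rank\nabla^2u(y)$. We show that
the rank is at least $l$ throughout $B_R(y)$. Two nearby points can then
exchange roles, so the rank is locally constant, and hence constant on the
connected set $\Omega$.

Choose $\rho\in(0,R)$ and $\delta>0$ such that $\nabla^2u$ has at least $l$
eigenvalues $\ge\delta$ on $\overline{B_\rho(y)}$. On this ball
\[
\phi\ge m:=(\delta^l\epsilon^{n-l})^{1/(4n)} .
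\]
Let $h=e^{-\alpha|x-y|^2}-e^{-\alpha R^2}$, and let $C$ be the constant of
Proposition \ref{key}. By \eqref{unif}, we can fix $\alpha$, independent of
$\epsilon$, so large that
\[
Lh-Ch\ge\big(4\alpha^2\rho^2\Lambda^{-1}-2n\alpha\Lambda-C\big)
e^{-\alpha|x-y|^2}>0\quad\text{for }\rho\le|x-y|\le R .
\]
The function $w=\phi-mh$ is nonnegative on $\overline{B_\rho(y)}$ and on
$\partial B_R(y)$. In the annulus between them $Lw<Cw$, which rules out a
negative minimum. Thus $w\ge0$ on $K$, that is,
\[
\det(\nabla^2u(x)+\epsilon I)\ge\delta^l\,h(x)^{4n}\,\epsilon^{n-l}
\qquad\text{for }x\in B_R(y),\ 0<\epsilon\le\epsilon_0 .
\]
If $\nabla^2u(x)$ has rank $k$, the left side is $O(\epsilon^{n-k})$. Since
$h(x)>0$, letting $\epsilon\to0$ gives $k\ge l$.
\end{proof}

\section{The null space and discussions}

\begin{proof}[Proof of Theorem \ref{null}]
(1) The set $\Sigma=\{x\in B:\nabla u(x)=\nabla u(x_0)\}$ is convex, being the
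set of minimizers of $u(x)-\nabla u(x_0)\cdot x$ in $B$. By Theorem \ref{main}
the map $\nabla u$ has constant rank, so $\Sigma$ is also a submanifold, with
$T_x\Sigma=N(x)$. By convexity it lies in $B\cap(x_0+N(x_0))$. It is closed in
this set, and open in it because the dimensions agree. The two sets therefore
coincide, and $N(x)=T_x\Sigma=N(x_0)$ on them.

(2) Write $W=\nabla^2u$, and let the subscripts $a,b$ denote coordinate
derivatives. Since $W$ is $C^2$ and has constant rank, the orthogonal
projection $\Pi(x)$ onto $N(x)$ is $C^2$. Let $\xi$ be a column of $\Pi$. From
$W\xi=0$ we get in turn, throughout $\Omega$,
\[
W_a\xi=-W\xi_a,\qquad \xi^TW_a\xi=0,\qquad
\xi^TW_{ab}\,\xi=2\,\xi_b^TW\xi_a .
\]
Fix $x$, let $v$ be the constant vector $\xi(x)$, and put $X=\nabla^2u_v(x)$.
The columns of $X$ are $W_av=-W\xi_a$. They lie in the range of $W$, so the
symmetric matrix $X$ vanishes on $N(x)$. The identities above give, at $x$,
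\[
J_v=(X,0,u_v,v),\qquad J_{vv}=(2XW^{-1}X,0,0,0).
\]
Differentiating $F(J)=0$ twice along $v$ thus yields $Q(X,u_v,v)=0$. It follows
that $X=0$, by the hypothesis if $v\neq0$ and trivially if $v=0$. Hence
$\xi_a\in N$ for every column $\xi$, which means $\Pi_a=\Pi\Pi_a$. Transposing
gives $\Pi_a=\Pi_a\Pi$. Then $\Pi_a=(\Pi^2)_a=2\Pi_a$, so $\Pi$ is constant.

(3) The example of \cite{SW1} is $u=|x|$ with the operator
$|x|-(n-1)/\tr r$, which is singular where $\tr r=0$. To remove the
singularity, let $\Omega$ be a ball whose closure misses the origin, and set
\[
F(r,x)=\begin{cases}
\exp\Big(|x|-\dfrac{n-1}{\tr r}\Big)-1,&\tr r>0,\\[2mm]
-1,&\tr r\le0 .
\end{cases}
\]
This function is smooth on $\mathcal S^n\times\Omega$. The convex function
$u=|x|$ has $\Delta u=(n-1)/|x|$, so it solves \eqref{eq}. Along it
$F^{ab}=|x|^2\delta_{ab}/(n-1)$, so \eqref{ell} holds. For $A>0$ the
Cauchy-Schwarz inequality gives
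\[
\frac1{\tr A^{-1}}=\min\{\tr(SAS):S\in\mathcal S^n,\ \tr S=1\},
\]
which is concave in $A$. Hence $F(A^{-1},x)+1$ is the exponential of a convex
function, and \eqref{conv} holds. However, $N(x)=\mathbb Rx$.
\end{proof}

We end with two variants of the argument of Sections 2 and 3.

\begin{remark}
If $\nabla^2u$ is nowhere the zero matrix, the inequality of Lemma \ref{lem} is
needed only when $DF[Z]=0$. (For related conditions, see
\cite[Theorem 3.2]{BG} and \cite{BG2}.) Indeed, in the proof of Proposition
\ref{key} we have $DF[J_i]=O(\epsilon)$, and $\sum_j\lambda_j$ is now bounded
below. So $\tau=DF[Z]/\sum_j\lambda_j$ is both bounded and $O(E_i)$. Replacing
$X$ by $X-\tau V$ achieves $DF[Z]=0$ and changes $Q$ by $O(|\tau|)$. The
original $X$ therefore satisfies $Q(X,u_i,e_i)\ge-CE_i$, which suffices for
\eqref{Luii}.
\end{remark}

\begin{remark}
Let $u_t=F(\nabla^2u,\nabla u,u,x,t)$ in $\Omega\times(0,T)$, where
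$F\in C^{2,1}$ satisfies \eqref{ell} and \eqref{conv} for each $t$. Assume that
$u$ is convex in $x$, and that $\nabla^ku$ ($k\le4$) and $\partial_t\nabla^ku$
($k\le2$) are continuous. Then \eqref{twice} holds with $L-\partial_t$ in place
of $L$. Since $\psi_t=\sum_i\partial_tu_{ii}/\lambda_i$, the same computation
gives $L\phi-\phi_t\le C\phi$ on compact sets.

Given $0<t_0<t_1<T$ and a smooth path $\gamma:[t_0,t_1]\to\Omega$, put
$g=\rho^2-|x-\gamma(t)|^2$ with $\rho$ small, and $h=e^{-\beta t}g^2$. On the
tube $\{g\ge0\}$,
\[
e^{\beta t}(Lh-h_t-Ch)\ge8\Lambda^{-1}\rho^2-C'g+(\beta-C)g^2>0
\]
for large $\beta$ independent of $\epsilon$. Choose $m$ as in Section 3, at the
point $(\gamma(t_0),t_0)$. Then $\phi\ge mh$ on the bottom and side of the tube,
and hence inside it. So the rank at $(\gamma(t_1),t_1)$ is at least the rank at
$(\gamma(t_0),t_0)$. As the rank is lower semicontinuous, letting
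$t_0\uparrow t_1$ shows that it does not depend on $x$. It is thus a
nondecreasing function of $t$ alone, which is the rank statement of
\cite[Theorem 1.2]{BG} for solutions of this regularity.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, {\em Convex viscosity
solutions and state constraints}, J. Math. Pures Appl. {\bf 76} (1997),
265--288.

\bibitem{BG} B. Bian and P. Guan, {\em A microscopic convexity principle for
nonlinear partial differential equations}, Invent. Math. {\bf 177} (2009),
307--335. Statements are cited from arXiv:0805.0748.

\bibitem{BG2} B. Bian and P. Guan, {\em A structural condition for microscopic
convexity principle}, Discrete Contin. Dyn. Syst. {\bf 28} (2010), 789--807.

\bibitem{BIS} P. Bryan, M. N. Ivaki and J. Scheuer, {\em Constant rank theorems
for curvature problems via a viscosity approach}, Calc. Var. Partial
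Differential Equations {\bf 62} (2023); arXiv:2012.03867.

\bibitem{CF} L. Caffarelli and A. Friedman, {\em Convexity of solutions of
semilinear elliptic equations}, Duke Math. J. {\bf 52} (1985), 431--455.

\bibitem{CGM} L. Caffarelli, P. Guan and X.-N. Ma, {\em A constant rank theorem
for solutions of fully nonlinear elliptic equations}, Comm. Pure Appl. Math.
{\bf 60} (2007), 1769--1791.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential
Equations of Second Order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{GM} P. Guan and X.-N. Ma, {\em The Christoffel-Minkowski problem I:
Convexity of solutions of a Hessian equation}, Invent. Math. {\bf 151} (2003),
553--577.

\bibitem{HN} P. Hartman and L. Nirenberg, {\em On spherical image maps whose
Jacobians do not change sign}, Amer. J. Math. {\bf 81} (1959), 901--920.

\bibitem{KL} N. J. Korevaar and J. L. Lewis, {\em Convex solutions of certain
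elliptic equations have constant rank Hessians}, Arch. Rational Mech. Anal.
{\bf 97} (1987), 19--32.

\bibitem{OY} W. J. Ogden and Y. Yuan, {\em A constant rank theorem for special
Lagrangian equations}, Calc. Var. Partial Differential Equations {\bf 64}
(2025), Paper No. 250; arXiv:2405.18603.

\bibitem{SWYY} I. Singer, B. Wong, S.-T. Yau and S. S.-T. Yau, {\em An estimate
of the gap of the first two eigenvalues in the Schr\"odinger operator}, Ann.
Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 12} (1985), 319--333.

\bibitem{SW1} G. Sz\'ekelyhidi and B. Weinkove, {\em On a constant rank theorem
for nonlinear elliptic PDEs}, Discrete Contin. Dyn. Syst. {\bf 36} (2016);
arXiv:1509.07168.

\bibitem{SW2} G. Sz\'ekelyhidi and B. Weinkove, {\em Weak Harnack inequalities
for eigenvalues and constant rank theorems}, Comm. Partial Differential
Equations {\bf 46} (2021); arXiv:2010.10692.

\end{thebibliography}
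\end{document}
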